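\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,array}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nnZ}{\mathbb{Z}_+}
\newcommand{\moment}{\mathcal{M}}
\newcommand{\momentr}{\mathcal{M}^{\rho}}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bone}{\mathbf{1}}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title{Moment-sequence transforms via Taylor's formula}
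\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel matrix, moment sequence, entrywise function, absolutely
monotonic function}
\subjclass[2020]{15B48 (primary); 26A48, 44A60 (secondary)}

\begin{abstract}
Belton, Guillot, Khare and Putinar proved that a function which, applied
term by term, sends the moments of every three-point measure to a moment
sequence must be a power series with non-negative coefficients. We give a
short proof of this theorem, for arbitrary functions on a bounded or
unbounded symmetric open interval. The proof rests on the inequality
$|F^{(n)}(x)| \leq F^{(n)}(y)$ for $|x| \leq y$, which deals with both
half-axes at once. Its tools are the Cauchy--Schwarz inequality, Taylor's
formula and a mollifier. It shows that one fixed three-point support is
enough, and it carries over to the half-line and to several variables,
again under weaker hypotheses than in the original paper.
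\end{abstract}

\maketitle

\section{Introduction}

Moment sequences of positive measures can be added and multiplied term by
term, and so can positive semidefinite matrices. Power series with
non-negative coefficients therefore operate on both. For matrices this was
noted by P\'olya and Szeg\H{o}~\cite{PS}, as a consequence of Schur's
product theorem~\cite{Schur}, and they asked whether any other functions
operate.

Schoenberg~\cite{Schoenberg} showed, by means of ultraspherical
expansions, that there are no other continuous ones on $[-1,1]$.
Rudin~\cite{Rudin} used harmonic analysis on the circle to dispense with
continuity on the open interval, and he needed only Toeplitz matrices of
rank at most three. Christensen and Ressel~\cite{CR} found an approach
through Choquet theory. For matrices with positive entries there are
real-variable methods, due to Loewner and Horn~\cite{Horn},
Vasudeva~\cite{Vasudeva}, and Guillot, Khare and Rajaratnam~\cite{GKR}. In
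that setting Bouthat and Guillot~\cite{BG} have recently characterized the
preservers in each fixed dimension, taking the Horn--Loewner theorem as one
of their inputs.

The corresponding theorem for moment sequences is the main result of
Belton, Guillot, Khare and Putinar~\cite[Theorems~3.1 and~6.1]{BGKP}. Let
$0 < \rho \leq \infty$, and suppose $F : (-\rho,\rho) \to \R$ sends the
moments of each measure of mass less than $\rho$ on each set
$\{-1,u,1\}$, where $0<u<1$, to a moment sequence. Then $F$ is a power
series with non-negative coefficients. The only earlier proof known to us
is the original one, of which Khare's monograph~\cite{Khare-book} gives a
full account; see also the survey~\cite{Khare-survey}. It first solves the
problem on $(0,\rho)$, and then crosses the origin by separate arguments
for continuity and analyticity.

In this article we treat the whole interval in one pass. We hold the
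masses at $1$ and $-1$ fixed and let the mass at $u$ tend to zero. For
smooth $F$, this gives
\begin{equation}\label{Edom}
|F^{(n)}(x)| \leq F^{(n)}(y)
\qquad (n \geq 0,\ |x| \leq y < \rho).
\end{equation}
At $x=y=0$, this inequality says that the Maclaurin coefficients of $F$
are non-negative. Inserted into the remainder in Taylor's formula, it says
that the Maclaurin series converges to $F$ on both sides of the origin.

\subsection{Summary of main results}

Theorem~\ref{Tmain} contains the theorem just quoted, and needs only one
value of $u$. Its proof is self-contained. Table~\ref{Tcompare} compares
it with the original.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|P{0.17\textwidth}|P{0.42\textwidth}|P{0.29\textwidth}|}
\hline
Task & In \cite{BGKP} & Here \\ \hline\hline
Continuity &
Midpoint convexity of $\log F(e^x)$ for $(0,\rho)$; then a representing
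measure on $[-1,1]$ for $(-\rho,0]$ &
One use of Cauchy--Schwarz (Lemma~\ref{Lcont}) \\ \hline
Power series on $(0,\rho)$ &
Horn--Loewner theorem (determinant expansion, mollifier, Boas--Widder
theorem~\cite{BW}); Bernstein's theorem &
No separate step \\ \hline
Smooth $F$ on $(-\rho,\rho)$ &
Limit $u \to 1$; analyticity of $F(-a+e^x)$; change of variable; identity
theorem &
Taylor's formula, twice (Proposition~\ref{Pdom},
Corollary~\ref{Csmooth}) \\ \hline
General $F$ &
Second mollifier; Montel's theorem &
Mollifier; diagonal subsequence \\ \hline
\end{tabular}
\vspace*{2mm}
\caption{The two proofs.}\label{Tcompare}
\end{table}

The same argument yields the one-sided theorem \cite[Theorem~4.1]{BGKP}
with one hypothesis removed (Theorem~\ref{Tone}). It also yields the
multivariable theorem \cite[Theorem~9.11]{BGKP} without test measures that
leave $[-1,1]$ (Theorem~\ref{Tmulti}). The further results
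of~\cite{BGKP}, such as those on total non-negativity and on closed
intervals, are not considered here.

Several of our devices are borrowed. Rank-one perturbation and
mollification go back to Loewner and Horn~\cite{Horn}. A single Taylor
coefficient is isolated, by a vector that annihilates the others, in
\cite[Proposition~2.5]{FMP} and
\cite[Proposition~4.10 and Theorem~9.6]{BGKP}; see
also~\cite{GKR,Vasudeva}. The case $n=0$ of \eqref{Edom} is familiar from
$2 \times 2$ matrices \cite[Section~2]{GKR}. Our remainder estimate is a
two-sided form of a standard proof of Bernstein's theorem on absolutely
monotonic functions~\cite{Bernstein,Widder}. Finally, the idea of
controlling the negative half-axis by the positive one comes
from~\cite{BGKP}: Lemma~\ref{Lcont} is a variant of Proposition~6.4 there,
and the proof of Theorem~6.1 there compares the derivatives of
$F(-a+e^x)$ and $F(a+e^x)$.

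What we add is the observation that isolating a Taylor coefficient in the
presence of an atom at $-1$ gives \eqref{Edom} for the derivatives of $F$
itself. Together with a continuity argument that needs only monotonicity
on $[0,\rho)$, this removes any need for the one-sided theory.

\subsection{Organization}

Section~\ref{Sprelim} fixes notation and Section~\ref{Smain} states the
one-variable results. The main theorem is proved in Section~\ref{Stwo}.
Sections~\ref{Sone} and~\ref{Smulti} adapt that proof to the half-line and
to several variables.

\section{Preliminaries}\label{Sprelim}

\subsection{Matrices of moments}

By a \emph{measure} we mean a non-negative Borel measure $\mu$ on $\R$
whose moments $s_k(\mu) := \int t^k \std\mu(t)$ exist for all $k \geq 0$.
Its Hankel matrix is $H_\mu := (s_{i+j}(\mu))_{i,j \geq 0}$. As
in~\cite{BGKP}, we write $\moment(K)$ for the set of moment sequences of
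measures supported on $K$, and $\momentr(K)$ for the set of those with all
terms in $(-\rho,\rho)$. When $K \subset [-1,1]$, this restriction just
says that the mass $s_0(\mu)$ is less than~$\rho$. The map $F[-]$ applies
$F$ to each entry of a sequence or matrix.

A real symmetric matrix is called \emph{positive} if it is positive
semidefinite; for a semi-infinite matrix, this refers to all its finite
principal submatrices. Given a real sequence $(m_k)_{k \geq 0}$, let $L$
be the linear functional on $\R[t]$ with $L(t^k) = m_k$. If
$q = \sum_i q_i t^i$, then $L(q^2) = \sum_{i,j} m_{i+j} q_i q_j$. Thus the
matrix $(m_{i+j})$ is positive exactly when $L(q^2) \geq 0$ for all $q$,
and in this case the Cauchy--Schwarz inequality
$L(pq)^2 \leq L(p^2) L(q^2)$ holds. In particular, each $H_\mu$ is
positive, because $\int q^2 \std\mu \geq 0$. We will not need the
converse, which is Hamburger's theorem.

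\subsection{Power series as positivity transforms}

The following classical facts supply the easy half of each theorem below.

\begin{lemma}\label{Leasy}
Let $K$ be $\R$, $[-1,1]$ or $[0,1]$. The set $\moment(K)$ contains
$(1,1,\dots)$, and it is closed under termwise products and under termwise
convergent series with non-negative coefficients. The set of positive
$N \times N$ matrices has the corresponding entrywise properties.
\end{lemma}

\begin{proof}
The moments of $\delta_1$ all equal $1$. The image of $\mu \otimes \nu$
under $(t,t') \mapsto tt'$ has moments $s_k(\mu) s_k(\nu)$, and $K$ is
closed under multiplication. Suppose $c_n \geq 0$ and
$\sum_n c_n s_k(\mu_n)$ converges for every $k$. Then
$\sigma := \sum_n c_n \mu_n$ has finite even moments, by monotone
convergence. As $|t|^k \leq 1 + t^{2k}$, Fubini's theorem gives
$s_k(\sigma) = \sum_n c_n s_k(\mu_n)$ for all $k$.

The positive matrices form a closed convex cone containing the all-ones
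matrix, and the entrywise product of $A$ and $B$ is a principal submatrix
of $A \otimes B$.
\end{proof}

\section{Main results in one variable}\label{Smain}

No regularity of $F$ is assumed in any of our theorems.

\begin{theorem}\label{Tmain}
Fix $0 < \rho \leq \infty$ and $u \in (0,1)$. The following are equivalent
for a function $F : (-\rho,\rho) \to \R$.
\begin{enumerate}
\item $F[H_\mu]$ is positive for every measure $\mu$ on $\{-1,u,1\}$ of
mass less than $\rho$.
\item $F[-]$ maps $\momentr([-1,1])$ into $\moment([-1,1])$.
\item $F[-]$ maps $\momentr(\R)$ into $\moment(\R)$.
\item $F[A]$ is positive for every positive matrix $A$, of any size, with
entries in $(-\rho,\rho)$.
\item $F(x) = \sum_{n \geq 0} c_n x^n$ for all $x \in (-\rho,\rho)$, with
every $c_n \geq 0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\rho = \infty$, the equivalence of (2) and (5) is
\cite[Theorem~3.1]{BGKP}. Each of the three preservation properties in
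\cite[Theorem~6.1]{BGKP} follows from (2) and implies (1), so that theorem
is included as well. Its fourth condition calls $F$ the restriction of an
entire function. For finite $\rho$ this must be read as (5), which is what
is proved there; consider $F(x) = 1/(\rho-x)$. Since the matrices $H_\mu$
in (1) have rank at most three, we also recover the reduction from all
positive matrices to Hankel matrices of rank at most three
\cite[Corollary~6.2]{BGKP}.
\end{remark}

In the one-sided version, a jump at the origin is allowed.

\begin{theorem}\label{Tone}
Fix $0 < \rho \leq \infty$ and $u \in (0,1)$. The following are equivalent
for a function $F : [0,\rho) \to \R$.
\begin{enumerate}
\item $F[H_\mu]$ is positive for every measure $\mu$ of mass less than
$\rho$ supported on $\{u,1\}$ or on $\{0,1\}$.
\item $F[-]$ maps $\momentr([0,1])$ into $\moment([0,1])$.
\item $F(x) = \sum_{n \geq 0} c_n x^n$ for all $x \in (0,\rho)$, with
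every $c_n \geq 0$, and $0 \leq F(0) \leq c_0$.
\end{enumerate}
\end{theorem}

In \cite[Theorem~4.1]{BGKP}, condition (1) is accompanied by the
inequality $F(a)F(b) \geq F(\sqrt{ab})^2$, or else by continuity on
$(0,\rho)$. Neither is needed.

\section{Moment transformers on $[-1,1]$}\label{Stwo}

We begin by rewriting condition (1) of Theorem~\ref{Tmain}. The measures
occurring there are
\[
\mu = \frac{y+x}{2}\,\delta_1 + \frac{y-x}{2}\,\delta_{-1} + b\,\delta_u,
\qquad \text{where } |x| \leq y, \quad b \geq 0, \quad y+b < \rho.
\]
The functional $L = L_{x,y,b}$ of the sequence $(F(s_k(\mu)))_{k \geq 0}$
is given by
\begin{equation}\label{EL}
L(t^k) = \begin{cases}
F(y + b u^k) & \text{if $k$ is even},\\
F(x + b u^k) & \text{if $k$ is odd}.
\end{cases}
\end{equation}
Hence (1) says that
\begin{equation}\label{EH}
L_{x,y,b}(q^2) \geq 0 \qquad
\text{whenever } q \in \R[t],\ |x| \leq y,\ b \geq 0 \text{ and } y+b<\rho.
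\end{equation}

\begin{lemma}\label{Lcont}
If $F : (-\rho,\rho) \to \R$ satisfies \eqref{EH}, then $F$ is
non-decreasing on $[0,\rho)$ and continuous on $(-\rho,\rho)$.
\end{lemma}

\begin{proof}
When $b=0$ we have $0 \leq L((1 \pm t)^2) = 2F(y) \pm 2F(x)$, so
$|F(x)| \leq F(y)$. In particular, $F$ is non-decreasing on $[0,\rho)$,
and has a finite right-hand limit $F(y^+)$ at each $y \in [0,\rho)$.

The Cauchy--Schwarz inequality for the polynomials $t$ and $1-t^2$ reads
\begin{multline}\label{ECS}
\bigl( F(x+bu) - F(x+bu^3) \bigr)^2 \\
\leq F(y+bu^2) \bigl( F(y+b) - 2F(y+bu^2) + F(y+bu^4) \bigr).
\end{multline}
The right-hand side does not involve $x$. It tends to $0$ as $b \to 0^+$,
because each value of $F$ in it tends to $F(y^+)$. Given
$w \in (-\rho,\rho)$, fix $y \in (|w|,\rho)$. For small $b>0$ we may take
$x = w - bu^3$ or $x = w - bu$, and the left-hand side becomes
$(F(w \pm h) - F(w))^2$, where $h = b(u-u^3)$. Thus $F$ is continuous
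at~$w$.
\end{proof}

The next result is the key step.

\begin{proposition}\label{Pdom}
If $F \in C^\infty((-\rho,\rho))$ satisfies \eqref{EH}, then
$|F^{(n)}(x)| \leq F^{(n)}(y)$ whenever $n \geq 0$ and
$|x| \leq y < \rho$.
\end{proposition}

\begin{proof}
Fix $n$, $x$ and $y$, and let
$A_j^\pm := \frac12 \bigl( F^{(j)}(y) \pm F^{(j)}(x) \bigr)$. For each
fixed polynomial~$p$,
\begin{equation}\label{Eexp}
L(p) = \sum_{j=0}^n \frac{b^j}{j!}
\bigl( A_j^+ \, p(u^j) + A_j^- \, p(-u^j) \bigr) + O(b^{n+1})
\qquad \text{as } b \to 0^+.
\end{equation}
Indeed, by linearity it is enough to check this for $p = t^k$. It is then
Taylor's formula applied to \eqref{EL}, since $A_j^+ + (-1)^k A_j^-$
equals $F^{(j)}(y)$ for even $k$ and $F^{(j)}(x)$ for odd~$k$.

The points $\pm 1, \pm u, \dots, \pm u^n$ are distinct, so there is a real
polynomial $q$ which equals $1$ at $u^n$ and vanishes at the others. By
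\eqref{EH} and \eqref{Eexp},
\[
0 \leq L(q^2) = \frac{b^n}{n!} A_n^+ + O(b^{n+1}),
\]
whence $A_n^+ \geq 0$. Using $-u^n$ in place of $u^n$ gives
$A_n^- \geq 0$.
\end{proof}

\begin{corollary}\label{Csmooth}
If $F \in C^\infty((-\rho,\rho))$ satisfies \eqref{EH}, then its Maclaurin
series has non-negative coefficients and converges to $F$ on
$(-\rho,\rho)$.
\end{corollary}

\begin{proof}
Proposition~\ref{Pdom} with $x=y=0$ gives $c_j := F^{(j)}(0)/j! \geq 0$.
For $n \geq 1$, let
\[
R_n(x) := F(x) - \sum_{j<n} c_j x^j
= \frac{x^n}{(n-1)!} \int_0^1 (1-\tau)^{n-1} F^{(n)}(\tau x) \std\tau.
\]
If $|x| < r < \rho$, then $|F^{(n)}(\tau x)| \leq F^{(n)}(\tau r)$ by
Proposition~\ref{Pdom}, and therefore
\[
|R_n(x)| \leq (|x|/r)^n R_n(r) \leq (|x|/r)^n F(r) \to 0
\qquad \text{as } n \to \infty. \qedhere
\]
\end{proof}

It remains to remove the smoothness assumption.

\begin{proof}[Proof of Theorem~\ref{Tmain}]
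By Lemma~\ref{Leasy}, (5) implies (2), (3) and (4), and each of these
implies (1). Now assume (1), that is, \eqref{EH}. Then $F$ is continuous,
by Lemma~\ref{Lcont}. Choose a smooth function $\phi \geq 0$ with compact
support in $(0,1)$ and integral~$1$. For $0 < \epsilon < \rho$, define the
smooth function
\begin{equation}\label{Emoll}
F_\epsilon(x) := \int_0^1 F(x + \epsilon\tau) \phi(\tau) \std\tau
\qquad (|x| < \rho - \epsilon).
\end{equation}
Its functional with parameters $(x,y,b)$ is an average of the functionals
$L_{x+\epsilon\tau,\, y+\epsilon\tau,\, b}$ of~$F$, and
$|x + \epsilon\tau| \leq y + \epsilon\tau$. Hence $F_\epsilon$ satisfies
\eqref{EH} with $\rho-\epsilon$ in place of $\rho$. By
Corollary~\ref{Csmooth}, $F_\epsilon(x) = \sum_n c_{n,\epsilon} x^n$ for
$|x| < \rho - \epsilon$, with every $c_{n,\epsilon} \geq 0$.

Fix $0 < r < r' < \rho$. For $\epsilon < r'-r$ we have
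\[
0 \leq c_{n,\epsilon} \, r^n \leq F_\epsilon(r) \leq F(r').
\]
A diagonal argument gives a sequence $\epsilon_i \to 0^+$ along which each
$c_{n,\epsilon_i}$ has a limit $c_n \geq 0$. If $|x|<r$, the terms
$c_{n,\epsilon_i} x^n$ are dominated by the summable sequence
$F(r') (|x|/r)^n$. So, by the continuity of $F$,
\[
F(x) = \lim_{i \to \infty} F_{\epsilon_i}(x) = \sum_{n \geq 0} c_n x^n
\qquad (|x|<r).
\]
The coefficients $c_n = F^{(n)}(0)/n!$ do not depend on $r$, and $r<\rho$
was arbitrary. This proves~(5).
\end{proof}

\begin{remark}
Once the theorem is known, \eqref{Edom} has a simple meaning. The sequence
$(F(s_k(\mu)))_{k \geq 0}$ is represented by the measure with mass
$A_n^\pm b^n/n!$ at $\pm u^n$ for each $n \geq 0$, and \eqref{Edom} says
that these masses are non-negative.
\end{remark}

\section{Moment transformers on $[0,1]$}\label{Sone}

Removing the atom at $-1$ amounts to setting $x=y$ in Section~\ref{Stwo}.
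Here continuity need not be established beforehand.

\begin{proof}[Proof of Theorem~\ref{Tone}]
Assume (3), and let $\mu$ be a measure on $[0,1]$ of mass less
than~$\rho$. If $\mu$ charges $(0,1]$, then all its moments are positive
and Lemma~\ref{Leasy} applies. Otherwise $\mu = a\delta_0$, and $F[-]$
sends its moments to those of the measure
$F(0)\delta_1 + (F(a)-F(0))\delta_0$. Thus (2) holds. Clearly (2)
implies~(1).

Assume (1). For $0 \leq x \leq y < \rho$, the measure
$x\delta_1 + (y-x)\delta_0$ has moments $y,x,x,\dots$. Testing the
transformed sequence on $t^2$ and $(1-t)^2$ gives
$0 \leq F(x) \leq F(y)$. Extend $F$ by zero to $(-\rho,0)$. It is then
measurable and locally bounded, so \eqref{Emoll} defines a smooth function
$F_\epsilon$. The measures on $\{u,1\}$ show that \eqref{EH} holds for $F$
when $x=y$. By averaging, the same is true of $F_\epsilon$, with
$\rho-\epsilon$ in place of $\rho$.

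The proof of Proposition~\ref{Pdom} uses \eqref{EH} only for the given
pair $(x,y)$. So every derivative of $F_\epsilon$ is non-negative on
$[0,\rho-\epsilon)$, and hence every derivative is also non-decreasing
there. This is \eqref{Edom} for $F_\epsilon$ and $x \geq 0$. The proof of
Corollary~\ref{Csmooth} and the diagonal argument after it now apply for
$x \geq 0$, with the one change that $F_\epsilon(x) \to F(x^+)$. They give
\[
F(x^+) = G(x) := \sum_{n \geq 0} c_n x^n \qquad (0 \leq x < \rho),
\]
with every $c_n \geq 0$. By monotonicity, $G(x') \leq F(x) \leq G(x)$
whenever $0 \leq x' < x < \rho$. Letting $x' \to x$ shows that $F = G$ on
$(0,\rho)$. Finally, $0 \leq F(0) \leq F(0^+) = c_0$.
\end{proof}

\section{A multivariable generalization}\label{Smulti}

A function of $m$ variables acts entrywise on $m$-tuples of sequences, or
of matrices of equal size. FitzGerald, Micchelli and Pinkus~\cite{FMP}
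determined the positivity preservers defined on $\R^m$. The Hankel version
in \cite[Theorem~9.11 and Corollary~9.12]{BGKP} uses test measures with an
atom to the right of $1$, together with a criterion for real analyticity
in several variables. The argument of Section~\ref{Stwo} needs neither.

We use multi-index notation, and put $\bone := (1,\dots,1)$. Absolute
values and inequalities of vectors are taken coordinatewise; in
particular, $\bb > 0$ means that every $b_l > 0$. Following
\cite[Lemma~9.2]{BGKP}, fix $\bu \in (0,1)^m$ such that the numbers
$\bu^\alpha$, for $\alpha \in \nnZ^m$, are distinct. For example, the
$u_l$ may be the reciprocals of distinct primes.

\begin{theorem}\label{Tmulti}
Let $I = (-\rho,\rho)$, where $0 < \rho \leq \infty$. The following are
equivalent for a function $F : I^m \to \R$.
\begin{enumerate}
\item $F[H_{\mu_1},\dots,H_{\mu_m}]$ is positive whenever each $\mu_l$ is
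a measure on $\{-1,u_l,1\}$ of mass less than $\rho$.
\item $F[-]$ maps $\momentr([-1,1])^m$ into $\moment([-1,1])$.
\item $F[A_1,\dots,A_m]$ is positive for all positive matrices
$A_1,\dots,A_m$ of equal size with entries in $I$.
\item $F(\bx) = \sum_\alpha c_\alpha \bx^\alpha$ for all $\bx \in I^m$,
with every $c_\alpha \geq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{Leasy}, (4) implies (2) and (3), and each of these
implies~(1). Assume (1). For $|\bx| \leq \by$, $\bb \geq 0$ and
$\by + \bb < \rho\bone$, define $L$ by \eqref{EL}, with $bu^k$ replaced by
$(b_1 u_1^k, \dots, b_m u_m^k)$. Then $L(q^2) \geq 0$ for all
$q \in \R[t]$.

\smallskip
\noindent\textbf{Step 1.} We show that $F$ is continuous. As in
Lemma~\ref{Lcont}, we have $|F(\bx)| \leq F(\by)$ and the vector form of
\eqref{ECS}. Given $\bw \in I^m$, fix $\by \in I^m$ with $\by > |\bw|$. By
monotonicity, $F(\by+\bb)$ tends to its infimum over $\bb>0$ as
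$\bb \to 0$ with $\bb>0$. So the right-hand side of \eqref{ECS} tends to
$0$. Taking $b_l = (w''_l - w'_l)/(u_l - u_l^3)$ and
$x_l = w'_l - b_l u_l^3$, we obtain
\[
F(\bw'') - F(\bw') \to 0 \qquad
\text{as } \bw', \bw'' \to \bw \text{ with } \bw'' > \bw'.
\]
For arbitrary $\bw' \neq \bw$, the point
$\bw'' := \bw + 2\|\bw'-\bw\|_\infty \bone$ exceeds both $\bw$ and $\bw'$.
Comparing each of them with $\bw''$ shows that $F(\bw') \to F(\bw)$ as
$\bw' \to \bw$.

\smallskip
\noindent\textbf{Step 2.} We prove (4) when $F$ is smooth. Take
$\bb = b\bone$, and let
$A_\gamma^\pm := \frac12 ( D^\gamma F(\by) \pm D^\gamma F(\bx) )$. In
place of \eqref{Eexp}, Taylor's formula gives
\[
L(p) = \sum_{|\gamma| \leq n} \frac{b^{|\gamma|}}{\gamma!}
\bigl( A_\gamma^+ \, p(\bu^\gamma) + A_\gamma^- \, p(-\bu^\gamma) \bigr)
+ O(b^{n+1}).
\]
The points $\pm\bu^\gamma$ in this sum are distinct. Given $\alpha$ with
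$|\alpha| = n$ and a choice of sign, take $p = q^2$, where $q$ equals $1$
at $\pm\bu^\alpha$ and vanishes at the other points. This shows that
$A_\alpha^\pm \geq 0$, that is,
$|D^\alpha F(\bx)| \leq D^\alpha F(\by)$. In particular,
$c_\alpha := D^\alpha F(0)/\alpha! \geq 0$. If
$\|\bx\|_\infty < r < \rho$, then the remainder
\[
R_n(\bx) := F(\bx) - \sum_{|\alpha|<n} c_\alpha \bx^\alpha
= \sum_{|\alpha|=n} \frac{n\,\bx^\alpha}{\alpha!}
\int_0^1 (1-\tau)^{n-1} D^\alpha F(\tau\bx) \std\tau
\]
satisfies
\[
|R_n(\bx)| \leq (\|\bx\|_\infty/r)^n R_n(r\bone)
\leq (\|\bx\|_\infty/r)^n F(r\bone) \to 0.
\]
Thus (4) holds. The series converges absolutely, since it converges
at~$|\bx|$.

\smallskip
\noindent\textbf{Step 3.} For general $F$, apply \eqref{Emoll} in each
variable. The resulting smooth function $F_\epsilon$ satisfies (1) with
$\rho-\epsilon$ in place of $\rho$, so
$F_\epsilon(\bx) = \sum_\alpha c_{\alpha,\epsilon} \bx^\alpha$ by Step~2.
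For $0<r<r'<\rho$ and $\epsilon < r'-r$ we have
$0 \leq c_{\alpha,\epsilon} r^{|\alpha|} \leq F(r'\bone)$. A diagonal
subsequence and dominated convergence, together with Step~1, give (4) on
$(-r,r)^m$. The coefficients do not depend on $r$, so (4) holds on~$I^m$.
\end{proof}

\end{document}
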